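\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Vanishing of isotypic diagonal cycles via Kummer varieties}
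\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the theorem of Qiu and Zhang on the
vanishing of isotypic diagonal cycles in arbitrarily large genus. The proof
applies to every simple complex abelian variety, and so establishes their
conjecture. We also shorten the proof of their vanishing theorems for Shimura
curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $X$ be a smooth projective curve, and write $\Ch^*$ for Chow groups with
rational coefficients. The small diagonal $\Delta\subset X^3$ becomes
homologically trivial after a correction that depends on a class
$e\in\Ch^1(X)$ of degree one. Gross and Schoen \cite{GS} proved that the
corrected cycle is zero in $\Ch^2(X^3)$ if $X$ is hyperelliptic and $e$ is a
Weierstrass point. Non-hyperelliptic examples have since been found by means
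of automorphisms \cite{QZ1,LS} and of Hecke correspondences \cite{QZ2}.

In \cite{QZ2}, Qiu and Zhang also study the pieces of the diagonal cut out by
the simple factors of the Jacobian $J_X$. The purpose of this paper is to
simplify the proofs of the three theorems on these pieces stated in their
introduction. The first of them turns out to require no arithmetic.

\subsection{}
For a simple abelian variety $A$, let $p_A\in\End(J_X)_\BQ$ be the projector
onto the $A$-isotypic part of $J_X$. It is induced by a unique correspondence
$\delta_A\in\Ch^1(X^2)$ with $\delta_{A,*}e=\delta_A^*e=0$
(Lemma~\ref{lem:weil}). The motive $h^A(X)=(X,\delta_A)$ has the diagonal
cycle
\[
[\Delta]_{h^A(X)}=(\delta_A^{\otimes3})_*[\Delta]\in\Ch^2(X^3).
\]
For fixed $A$, the genus of $h^A(X)$ in the sense of \cite{QZ2} is
proportional to the multiplicity of $A$ in $J_X$.

\begin{conj}[{\cite[Conjecture 1.3.1]{QZ2}}]\label{conj}
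For each simple abelian variety $A$ over $\BC$, some complex curve $X$ has
$h^A(X)\neq0$ and $[\Delta]_{h^A(X)}=0$. One can take $X$ non-hyperelliptic,
with $h^A(X)$ of arbitrarily large genus.
\end{conj}

Qiu and Zhang prove this when $A$ comes from an elliptic curve over $\BQ$
whose $j$-invariant is not an integer \cite[Theorem 1.3.2]{QZ2}, and more
generally for the simple factors of modular abelian varieties of discrete
series type \cite[Corollary 3.5.7]{QZ2}. Both results are contained in the
following theorem.

\begin{thm}\label{thm:main}
Let $A$ be a simple abelian variety over $\BC$ and let $n\geq1$. There is a
non-hyperelliptic curve $X$ over $\BC$ such that $A^n$ is a quotient of $J_X$
and, for $e=\omega_X/\deg\omega_X$,
\[
[\Delta]_{h^A(X)}=0.
\]
In particular, Conjecture \ref{conj} is true.
\end{thm}

The curve $X$ is the inverse image in $A^n$ of a sufficiently general linear
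section $Y$ of the Kummer variety $A^n/\{\pm1\}$. The Kummer variety has no
$H^1$, and this allows us to choose $Y$ so that $A$ does not occur in $J_Y$.
The involution of $X$ then acts on $h^A(X)$ by $-1$, and on its tensor cube by
$(-1)^3$. It also fixes the diagonal, so the cycle is zero.

The proof is completed in \S\ref{ss:main}. It uses the description of divisors
on a product of two curves, Bertini's theorem, and classical theorems of
Lefschetz. These replace the modularity theorem, the Jacquet--Langlands
correspondence, base change for $\GL_2$, Prasad's theorem on trilinear forms,
Faltings's isogeny theorem, the Deninger--Murre projectors and Ogg's method,
all of which enter the proof in \cite{QZ2}. The curves of \cite{QZ2} are
defined over number fields. We make no such claim for ours, and the conjecture
does not ask for it.

\subsection{}\label{ss:introSh}
The other two theorems concern Shimura curves. Fix a totally real field $F$
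and a real place $\tau$ of $F$. Call a quaternion algebra over $F$
\emph{almost definite} if $\tau$ is the only real place at which it splits.
For a Shimura curve $X/F$ attached to such an algebra, and simple abelian
varieties $A_1,A_2,A_3$ over $F$, put
\[
[\Delta]_{A_1,A_2,A_3}
=(\delta_{A_1}\otimes\delta_{A_2}\otimes\delta_{A_3})_*[\Delta]\in\Ch^2(X^3).
\]
Here $e$ is the normalized Hodge class.

\begin{thm}[{\cite[Theorem 1.4.2]{QZ2}}]\label{thm:L}
Let $A_1,A_2,A_3$ be simple isogeny factors of the Jacobian of a Shimura
curve $X/F$. If $L(2,h^1(A_1)\otimes h^1(A_2)\otimes h^1(A_3))\neq0$, then
$[\Delta]_{A_1,A_2,A_3}=0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4.3]{QZ2}}]\label{thm:B}
Given elliptic curves $E_1,E_2,E_3$ over $F$, at most one almost definite
quaternion algebra has a Shimura curve with $[\Delta]_{E_1,E_2,E_3}\neq0$.
For simple abelian varieties $A_1,A_2,A_3$, the number of such algebras is at
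most $\prod_i\dim A_i$.
\end{thm}

Both rest on a vanishing criterion in terms of invariant linear forms
\cite[Theorem 3.3.2]{QZ2}, which we reprove as Theorem \ref{thm:general}. The
original proof pushes the cycle to a product of abelian varieties. It needs
the Fourier transform and the Deninger--Murre projectors to make this
operation multilinear, and a factorization of the isotypic projectors to come
back to the curve. We use only correspondences between curves. Multilinearity
is then automatic, and the cycle in question is itself a value of the
multilinear map. The passage from the criterion to the two theorems is that of
Qiu and Zhang; we include it in \S\ref{ss:root}.

\subsection{}
Several ingredients come from earlier work. The sign argument of
Lemma~\ref{lem:sign} is the isotypic form of the proof of the Gross--Schoen
theorem given in \cite[\S1.2]{QZ1}. Lemma~\ref{lem:pencil} is a weak form of
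classical results on Jacobians of general hyperplane sections, for which see
Ciliberto and van der Geer \cite{CG}; we prove what we need directly.
Qiu \cite{Qiu} has recently used Lefschetz pencils on complete intersections
in an abelian variety to control the remaining factors of a Jacobian. The new
step here is to take the pencil on the Kummer variety, so that the sign
argument applies.

The idea of regarding the diagonal of a Shimura curve as an invariant
trilinear map with values in a Chow group appears in the work of Yuan, Zhang
and Zhang \cite{YZZ0} and is the basis of \cite{QZ2}. That divisorial
correspondences to abelian varieties detect vanishing is noted in
\cite[Corollary 2.5.3(2)]{QZ2}, where it is deduced using the
Deninger--Murre projectors. No result of \cite{QZ1,QZ2} is used below.

\subsection*{Notations and conventions}
Fields have characteristic zero. Curves are smooth, projective and connected,
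but need not be geometrically connected, and $J_X=\Pic^0_X$. The graph of a
morphism $f$ is denoted by $\Gamma_f$. For morphisms $f_i:X_i'\to X_i$,
correspondences $c_i$ from $X_i$ to $Y_i$, and a cycle $z$ on $\prod_iX_i'$,
the projection formula gives
\begin{equation}\label{eq:proj}
\Bigl(\bigotimes_i(c_i\circ\Gamma_{f_i})\Bigr)_*z
=\Bigl(\bigotimes_ic_i\Bigr)_*(f_1\times\dots\times f_n)_*z.
\end{equation}

\section{Correspondences between curves}

We first lift homomorphisms of Jacobians to correspondences. We then derive a
vanishing criterion for a curve with an involution.

\subsection{Normalized correspondences}
Each curve $X$ over a field $F$ will carry a class $e_X\in\Ch^1(X)$ having
degree one on every geometric component. If $F$ is algebraically closed, call
$c\in\Ch^1(X\times Y)$ \emph{normalized} if $c_*e_X=0$ and $c^*e_Y=0$, and
call a finite morphism $f:X'\to X$ \emph{pointed} if $f_*e_{X'}=e_X$. Over a
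general field, we impose these conditions on each geometric component of
$X\times Y$ and of $X'$ respectively.

\begin{lem}\label{lem:weil}
Each $\phi\in\Hom(J_X,J_Y)_\BQ$ is induced by a unique normalized
correspondence $c(\phi)$. The map $\phi\mapsto c(\phi)$ is linear, and for a
pointed morphism $f:X'\to X$ we have
\begin{equation}\label{eq:nat}
c(\phi)\circ\Gamma_f=c(\phi\circ f_*).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $F$ is algebraically closed. The action of correspondences on
divisors of degree zero gives the classical exact sequence
\cite[Corollary 6.3]{Mil}
\[
\Pic(X)\oplus\Pic(Y)\longrightarrow\Pic(X\times Y)\longrightarrow
\Hom(J_X,J_Y)\longrightarrow0.
\]
Adding $a\times[Y]+[X]\times b$ to a correspondence $c$ adds $a$ to $c^*e_Y$
and $b$ to $c_*e_X$. So $\phi$ has exactly one normalized lift, and this lift
is linear in $\phi$. Both sides of \eqref{eq:nat} are normalized and induce
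$\phi\circ f_*$, hence they agree. For general $F$, apply this to the
geometric components and take Galois invariants.
\end{proof}

We extend $\phi\mapsto c(\phi)$ linearly to complex coefficients. In this
notation $\delta_A=c(p_A)$.

\subsection{Curves with an involution}

\begin{lem}\label{lem:sign}
Let $\sigma$ be an involution of a complex curve $X$ that fixes $e_X$, and let
$q:X\to Y$ be the quotient. If $A$ is a simple abelian variety with
$\Hom(J_Y,A)=0$, then $[\Delta]_{h^A(X)}=0$.
\end{lem}

\begin{proof}
The endomorphism $1+\sigma_*=q^*q_*$ of $J_X$ factors through $J_Y$, and $p_A$
factors through a power of $A$. Thus $p_A\circ(1+\sigma_*)=0$, and
\eqref{eq:nat} gives $\delta_A\circ\Gamma_\sigma=-\delta_A$. Since
$\sigma\times\sigma\times\sigma$ preserves $\Delta$, formula \eqref{eq:proj}
yields
\[
(\delta_A^{\otimes3})_*[\Delta]
=\bigl((\delta_A\circ\Gamma_\sigma)^{\otimes3}\bigr)_*[\Delta]
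=-(\delta_A^{\otimes3})_*[\Delta].\qedhere
\]
\end{proof}

\section{Curves on a Kummer variety}

In this section the ground field is $\BC$. We construct curves satisfying the
hypothesis of Lemma~\ref{lem:sign} and prove Theorem~\ref{thm:main}.

\subsection{Hyperplane sections}
We recall two theorems of Lefschetz.

\begin{enumerate}
\item[(L1)] If $D$ is a smooth ample divisor on a smooth projective variety
$P$, then $H^k(P,\BQ)\to H^k(D,\BQ)$ is bijective for $k<\dim D$ and injective
for $k=\dim D$ \cite[Theorem 3.1.17]{Laz}.
\item[(L2)] A smooth connected projective surface $S\subset\BP^N$ has a
Lefschetz pencil of hyperplane sections. For a smooth member $Y$, the
vanishing cycles span the kernel of $H_1(Y,\BQ)\to H_1(S,\BQ)$. For each
vanishing cycle $v$, viewed in $H^1(Y,\BQ)$ by Poincar\'e duality, the
monodromy group contains the map $w\mapsto w\pm\langle w,v\rangle v$
\cite[\S\S2.1, 2.3, 3.2]{Voi}.
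\end{enumerate}

\begin{lem}\label{lem:pencil}
Let $S\subset\BP^N$ be a smooth connected projective surface with
$H^1(S,\BQ)=0$, and let $A$ be an abelian variety. Then $S$ has a smooth
hyperplane section $Y$ with $\Hom(J_Y,A)=0$.
\end{lem}

\begin{proof}
Take a Lefschetz pencil, and let $\Omega$ be the universal cover of the open
subset of $\BP^1$ parametrizing its smooth members. Parallel transport
identifies the spaces $H^1(Y_t,\BQ)$, $t\in\Omega$, with a single space $V$.
The subspaces $V_t^{1,0}=H^{1,0}(Y_t)\subset V_\BC$ vary holomorphically with
$t$. We claim that
\[
W:=\bigcap_{t\in\Omega}V_t^{1,0}=0.
\]
Monodromy permutes the $V_t^{1,0}$, so it preserves $W$. By (L2), we have
$\langle w,v\rangle v\in W$ for every $w\in W$ and every vanishing cycle $v$.
But $v$ is real, and $V_t^{1,0}$ contains no nonzero real vector. Hence
$\langle w,v\rangle=0$. The vanishing cycles span $V$ because $H_1(S,\BQ)=0$,
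and the intersection form is nondegenerate. So $w=0$, as claimed.

Let $u:H^1(A,\BQ)\to V$ be a nonzero linear map. Then $u(H^{1,0}(A))\neq0$,
since $H^{1,0}(A)$ and its conjugate span $H^1(A,\BC)$. By the claim,
\[
\Omega_u=\{t\in\Omega: u(H^{1,0}(A))\subset V_t^{1,0}\}
\]
is a proper analytic subset of the connected Riemann surface $\Omega$, and is
therefore countable. There are countably many $u$, so some $t$ lies in no
$\Omega_u$. A nonzero homomorphism $J_{Y_t}\to A$ would induce on $H^1$ a
nonzero map $u$ with $t\in\Omega_u$. Thus $Y=Y_t$ has the required property.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}
We may assume that $n\geq4$. Put $P=A^n$ and $m=\dim P$, and let
\[
q:P\longrightarrow Z=P/\{\pm1\}
\]
be the quotient map. It is finite, and it is \'etale outside the finite set
$P[2]$. Choose an embedding $Z\subset\BP^N$. The line bundle $\cL=q^*\cO(1)$
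is ample.

First, cut $Z$ by $m-2$ general hyperplanes in succession. The sections avoid
$q(P[2])$, and they are smooth by Bertini's theorem. Their inverse images in
$P$ are therefore smooth, and each is an ample divisor on the preceding one.
Let $S$ be the last section, a surface, and let $T=q^{-1}(S)$. By (L1), the
surface $T$ is connected and $H^1(P,\BQ)\simeq H^1(T,\BQ)$. Inversion acts on
$H^1(P,\BQ)$ by $-1$, so
\[
H^1(S,\BQ)=H^1(T,\BQ)^{\{\pm1\}}=0.
\]

Next, use Lemma \ref{lem:pencil} to choose a smooth hyperplane section
$Y\subset S$ with $\Hom(J_Y,A)=0$, and put $X=q^{-1}(Y)$. This is a smooth
ample divisor on $T$. By (L1), it is connected and
$H^1(P,\BQ)\to H^1(X,\BQ)$ is injective. Hence the homomorphism $J_X\to P=A^n$
induced by the inclusion is surjective.

The curve $X$ is the complete intersection of $m-1$ divisors in $|\cL|$, so
$\omega_X=\cL^{\otimes(m-1)}|_X$ by adjunction. On an abelian variety, the
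$k$-th power of an ample line bundle is very ample for $k\geq3$
\cite[\S17]{Mum}. As $m\geq4$, the bundle $\omega_X$ is very ample. Thus $X$
is non-hyperelliptic of genus at least three.

Finally, inversion restricts to an involution of $X$ with quotient $Y$. Like
every automorphism, it fixes $e=\omega_X/\deg\omega_X$. Lemma \ref{lem:sign}
gives $[\Delta]_{h^A(X)}=0$. \qed

\section{Shimura curves}

This section uses only Lemma \ref{lem:weil} from what precedes. We prove the
vanishing criterion for invariant cycles on powers of a Shimura curve, and
then deduce Theorems \ref{thm:L} and \ref{thm:B}.

\subsection{The tower and its projectors}\label{ss:tower}
Let $F$ and $\tau$ be as in \S\ref{ss:introSh}, let $B$ be an almost definite
quaternion algebra, and put $G=(B\otimes_F\BA_{F,\mathrm f})^\times$. We use
the following standard facts from \cite[\S\S3.1, 3.2]{YZZ}.

To each open compact subgroup $U\subset G$ is attached a compactified Shimura
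curve $X_U/F$, with Jacobian $J_U$. For $g\in G$ and $U'\subset gUg^{-1}$,
right translation gives a finite morphism $\rho_g:X_{U'}\to X_U$, and
$\rho_h\circ\rho_g=\rho_{gh}$. The maps $\rho_1$ are the transition maps of
the tower. The Hodge classes $\lambda_U\in\Ch^1(X_U)$ have positive degree and
satisfy
\begin{equation}\label{eq:hodge}
\rho_g^*\lambda_U=\lambda_{U'}.
\end{equation}
Let $e_U$ be the multiple of $\lambda_U$ having degree one on each geometric
component. By \eqref{eq:hodge}, every $\rho_g$ is pointed.

For a simple abelian variety $A/F$, the group $G$ acts by precomposition on
\[
\Pi_A=\varinjlim_U\Hom(J_U,A)_\BQ.
\]
If $\Pi_A\neq0$, then $M_A=\End(A)_\BQ$ is a number field of degree $\dim A$.
For each embedding $\iota:M_A\to\BC$, put
$\Pi_{A,\iota}=\Pi_A\otimes_{M_A,\iota}\BC$.

Now fix a level $K$. If $A$ occurs in $J_K$, the centre of $p_A\End(J_K)_\BQ$
is $M_A$. The decomposition $M_A\otimes_\BQ\BC=\prod_\iota\BC$ thus writes
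$p_A=\sum_\iota p_{A,\iota}$ as a sum of central idempotents of
$\End(J_K)_\BC$. If $A$ does not occur in $J_K$, put $p_{A,\iota}=0$. The
projectors on $X_K$ attached to $\Pi_{A,\iota}$ and to the trivial
representation $\mathbf 1$ are
\[
\delta_{\Pi_{A,\iota}}=c(p_{A,\iota}),\qquad
\delta_{\mathbf 1}
=\frac{\lambda_K\times[X_K]+[X_K]\times\lambda_K}{\deg\lambda_K}.
\]
In particular,
\begin{equation}\label{eq:sum}
\delta_A=\sum_\iota\delta_{\Pi_{A,\iota}}.
\end{equation}

\subsection{Invariant cycles on powers}
Consider systems $z=(z_U)\in\varprojlim_U\Ch^*(X_U^n)_\BC$, the limit being
taken with respect to pushforward. Such a system is invariant under
$(g_1,\dots,g_n)\in G^n$ if
\begin{equation}\label{eq:inv}
(\rho_{g_1}\times\dots\times\rho_{g_n})_*z_{U'}=z_U
\quad\text{whenever } U'\subset\bigcap_ig_iUg_i^{-1}.
\end{equation}

\begin{thm}[{\cite[Theorem 3.3.2]{QZ2}}]\label{thm:general}
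Let $\Pi=\Pi_1\boxtimes\dots\boxtimes\Pi_n$, where each $\Pi_i$ is either
$\mathbf 1$ or some $\Pi_{A,\iota}$. Suppose that $z$ is invariant under a
subgroup $H\subset G^n$ with $\Hom_H(\Pi,\BC)=0$. Then, at every level $K$,
\[
(\delta_{\Pi_1}\otimes\dots\otimes\delta_{\Pi_n})_*z_K=0.
\]
\end{thm}

\begin{proof}
Let $G$ act on the space
\[
\cM=\varinjlim_U\Ch^1(X_U\times X_K)_\BC
\]
by $g\cdot c=c\circ\Gamma_{\rho_g}=(\rho_g\times\id)^*c$. Define a linear map
\[
\ell:\cM^{\otimes n}\longrightarrow\Ch^*(X_K^n)_\BC,\qquad
\ell(c_1\otimes\dots\otimes c_n)=(c_1\otimes\dots\otimes c_n)_*z_U,
\]
where $U$ is a level at which all the $c_i$ are defined. By \eqref{eq:proj}
and \eqref{eq:inv}, this map is independent of $U$ and is $H$-invariant.

Each $\delta_{\Pi_i}$ lies in the image of a $G$-equivariant map
$\Pi_i^{\oplus d_i}\to\cM$, for some $d_i\geq0$. Indeed, $\delta_{\mathbf 1}$
is fixed by $G$, by \eqref{eq:hodge}. If $\Pi_i=\Pi_{A,\iota}$, let $d_i$ be
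the multiplicity of $A$ in $J_K$. Then
\[
p_{A,\iota}\ \in\ p_{A,\iota}\circ\varinjlim_U\Hom(J_U,J_K)_\BC
\ \simeq\ \Pi_{A,\iota}^{\oplus d_i},
\]
and $\phi\mapsto c(\phi)$ maps this space equivariantly to $\cM$, by
\eqref{eq:nat}.

The pullback of $\ell$ to $\bigotimes_i\Pi_i^{\oplus d_i}$ is an $H$-invariant
linear map on a direct sum of copies of $\Pi$. By hypothesis its composite
with every linear form on $\Ch^*(X_K^n)_\BC$ is zero, so it is zero. Hence
$\ell(\delta_{\Pi_1}\otimes\dots\otimes\delta_{\Pi_n})=0$, which is the
assertion.
\end{proof}

\begin{cor}\label{cor:diag}
Let $\Delta_K\subset X_K^n$ be the small diagonal. If $\Hom_G(\Pi,\BC)=0$ for
the diagonal action of $G$, then
$(\delta_{\Pi_1}\otimes\dots\otimes\delta_{\Pi_n})_*[\Delta_K]=0$.
\end{cor}

\begin{proof}
By \eqref{eq:hodge}, the degree of $\rho_g:X_{U'}\to X_U$ is
$\deg\lambda_{U'}/\deg\lambda_U$. So the classes
$z_U=[\Delta_U]/\deg\lambda_U$ satisfy \eqref{eq:inv} for every
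$(g,\dots,g)$, and the theorem applies.
\end{proof}

\begin{rmk}
The plane quartics of \cite[\S4]{QZ2} are obtained by checking the hypothesis
of this corollary against tables of newforms. We do not revisit those
computations.
\end{rmk}

\subsection{Trilinear forms and root numbers}\label{ss:root}
We need three known results. Let $\ep(B_v)$ be $1$ if $B$ splits at $v$, and
$-1$ otherwise. For a triple $\pi=(\pi_1,\pi_2,\pi_3)$ of unitary cuspidal
representations of $\GL_2(\BA_F)$, let $\omega_\pi$ be the product of the
central characters. The $L$-function $L(s,\pi)$, its completion
$\Lambda(s,\pi)$ and the local root numbers $\ep_v(\pi)$ are those of the
tensor product of the three local Langlands parameters.

\begin{enumerate}
\item[(A1)] Each $\Pi_{A,\iota}$ is the finite part of an irreducible
automorphic representation of $B^\times$, whose Jacquet--Langlands transfer
$\pi_{A,\iota}$ is unitary and cuspidal of parallel weight two. The
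$\pi_{A,\iota}$ correspond to the two-dimensional summands of the $\ell$-adic
$H^1$ of $A$, compatibly with the local Langlands correspondence
\cite[\S3.2]{YZZ}, \cite{Car}. In particular, the set
$\mathcal T$ of triples
$(\pi_{A_1,\iota_1},\pi_{A_2,\iota_2},\pi_{A_3,\iota_3})$ depends only on
$A_1,A_2,A_3$ and not on $B$, and
\[
L\bigl(s,h^1(A_1)\otimes h^1(A_2)\otimes h^1(A_3)\bigr)
=\prod_{\pi\in\mathcal T}L(s-3/2,\pi).
\]

\item[(A2)] The function $\Lambda(s,\pi)$ is meromorphic on $\BC$ and
holomorphic at $s=1/2$. If $\omega_\pi=1$, then $\ep_v(\pi)=\pm1$, and the
functional equation gives
$\Lambda(1/2,\pi)=\bigl(\prod_v\ep_v(\pi)\bigr)\Lambda(1/2,\pi)$
\cite{Gar,PSR,Ram}.

\item[(A3)] Let $\pi=(\pi_{A_i,\iota_i})_i$ with $\omega_\pi=1$. If $v$ is
finite and $\bigotimes_i\Pi_{A_i,\iota_i,v}$ has a nonzero
$B_v^\times$-invariant linear form, then $\ep_v(\pi)=\ep(B_v)$
\cite{Pra,Pra1}. If $v$ is real, then $\ep_v(\pi)=-1$ \cite[\S9]{Pra}.
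\end{enumerate}

\begin{prop}\label{prop:signs}
Suppose that $[\Delta]_{A_1,A_2,A_3}\neq0$ on $X_K$. Then some
$\pi\in\mathcal T$ satisfies $\omega_\pi=1$ and $\ep_v(\pi)=\ep(B_v)$ for all
finite $v$.
\end{prop}

\begin{proof}
Each $A_i$ occurs in $J_K$, since $\delta_{A_i}\neq0$. By \eqref{eq:sum} and
Corollary \ref{cor:diag}, some $\bigotimes_i\Pi_{A_i,\iota_i}$ has a nonzero
$G$-invariant linear form. Let $\pi$ be the corresponding triple. Invariance
under the centre shows that $\omega_\pi$ is trivial on the finite ideles,
hence trivial by weak approximation. The form is nonzero on some vector that
is a pure tensor over the finite places. Fixing the components of this vector
away from $v$ gives a nonzero $B_v^\times$-invariant form at $v$. Now apply
(A3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
An almost definite quaternion algebra is determined by its invariants at the
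finite places. By Proposition \ref{prop:signs}, there are at most
$|\mathcal T|\leq\prod_i\dim A_i$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Suppose that the cycle is nonzero, and take $\pi$ as in
Proposition~\ref{prop:signs}. Put $d=[F:\BQ]$. The algebra $B$ ramifies at an
even number of places, of which $d-1$ are real. Together with (A3), this gives
\[
\prod_v\ep_v(\pi)=(-1)^d\prod_{v\nmid\infty}\ep(B_v)=(-1)^d(-1)^{d-1}=-1.
\]
By (A2), we have $\Lambda(1/2,\pi)=0$. Reciprocals of gamma factors are
entire, so $L(1/2,\pi)=0$, and every factor of the product in (A1) is
holomorphic at $s=2$. Therefore
$L(2,h^1(A_1)\otimes h^1(A_2)\otimes h^1(A_3))=0$.
\end{proof}

\end{document}
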